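\documentclass[letterpaper,11pt]{article}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\hl}{\textsc{HL}}
\newcommand{\hhl}{\textsc{HHL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\HHL}{\mathrm{HHL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{The Sharp Gap Between Hierarchical and General Hub Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hub labeling stores a set of hubs at every vertex of a graph so that any two
vertices share a hub on a shortest path between them.
The labelings used in practice are hierarchical, that is, derived from an order
of the vertices.
The worst-case ratio between the smallest hierarchical labeling and the smallest
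general one was known to lie between $\Omega(\sqrt n)$ and $O(\sqrt n\log n)$.
We determine this ratio, including its leading constant.
On every undirected $n$-vertex graph it is at most $\sqrt n/3+1$, and polarity
graphs of projective planes attain $(1/3-o(1))\sqrt n$.
For directed graphs the answer is $(1+o(1))\sqrt{n/8}$.
We also show that the optimal hub labeling of the $d$-dimensional hypercube has
size between $\Omega(d^{1/2}\,2.5^d)$ and $O(d^{3/2}\,2.5^d)$.
\end{abstract}

\section{Introduction}

Many applications ask for distances in one large graph again and again, and
cannot afford a graph search for each query.
A \emph{distance labeling}~\cite{pel-00} serves such queries from short
precomputed labels of the two endpoints.
In a \emph{hub labeling} (\hl)~\cite{CHKZ-03,GPPR-04}, a label lists some
vertices, called hubs, and the distances to them.
Any two labels must share a hub that lies on a shortest path between their
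owners.
Cohen et al.~\cite{CHKZ-03} approximate the smallest \hl\ within a factor of
$O(\log n)$, where $n$ is the number of vertices, but their algorithm is slow.
Large instances are handled with \emph{hierarchical hub labelings}
(\hhl) of Abraham et al.~\cite{ADGW-12}, in which the vertices are ranked and no
vertex uses a hub of lower rank than its own.

How much can this restriction cost?
Write $\HL(G)$ and $\HHL(G)$ for the smallest total sizes of the two kinds of
labelings of a graph $G$, and call $\HHL(G)/\HL(G)$ the \emph{gap} of $G$.
Goldberg, Razenshteyn, and Savchenko~\cite{GRS-13} proved that the gap can be
polynomial.
For the $d$-dimensional hypercube they found the two sizes to be
$(2.5+o(1))^d$ and $3^d$, which gives a gap of about $n^{0.263}$.
Babenko et al.~\cite{BGKSW-15} constructed graphs with gap $\Omega(\sqrt n)$, and
proved that greedy orders keep the gap within $O(\sqrt n\log n)$ on every graph.
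To our knowledge these are the best previous bounds;
see~\cite{CLS-25} for recent algorithmic work on \hhl.

In this paper we determine the worst-case gap asymptotically.
Our main result is that every undirected graph with positive edge lengths
satisfies
$$
\HHL(G)\le\Bigl(\frac{\sqrt n}{3}+1\Bigr)\HL(G),
$$
and that the constant $1/3$ cannot be lowered, even for unweighted graphs.
Removing the logarithmic factor takes only a short argument, which also applies
to the maximum label size.
The sharp constant needs more care.
We give each vertex a random level, with a distribution that depends on how many
labels contain it, and reduce the analysis to an inequality for quadratic forms
in three variables.

The same method shows that the worst-case gap of directed graphs is
$(1+o(1))\sqrt{n/8}$.
It also gives the constant $1/4$ in place of $1/3$ for undirected graphs whose
optimal labels have average size $\omega(1)$ and $o(\sqrt n)$.
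In addition, we show that the greedy algorithm g-HHL is an
$O(\sqrt n)$-approximation, which matches the lower bound for it
in~\cite{BGKSW-15}.

Finally, we return to hypercubes.
If one keeps track of polynomial factors, the proof in~\cite{GRS-13} places the
optimal \hl\ size between $\Omega(2.5^d)$ and $O(d^2\,2.5^d)$.
Wang~\cite{wang-26} recently extended this lower bound to hubs that need not be
vertices.
For ordinary hubs we improve each of the two bounds by a factor of $\sqrt d$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:simp} gives
the simple $O(\sqrt n)$ bounds.
We prove the main result in Section~\ref{sec:main}.
Sections~\ref{sec:sizes}, \ref{sec:dir}, and~\ref{sec:cube} treat other label
sizes, directed graphs, and hypercubes, respectively.
Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Graphs have $n$ vertices and positive edge lengths.
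They are undirected except in Section~\ref{sec:dir}.
Let $I(s,t)$ be the set of all vertices that lie on a shortest $s$--$t$ path,
endpoints included.
By a \emph{pair} we mean two distinct vertices that are joined by a path.

A \emph{hub labeling} $L$ assigns to each vertex $v$ a set $L(v)$ of vertices
such that $L(s)\cap L(t)$ meets $I(s,t)$ whenever $I(s,t)$ is nonempty.
A vertex in this intersection \emph{covers} $s$ and $t$.
Taking $s=t$ shows that $v\in L(v)$.
The \emph{size} of $L$ is its number of entries, $|L|=\sum_v|L(v)|$.
We set $S_w=\set{v: w\in L(v)}$, so that $|L|=\sum_w|S_w|$.

A labeling \emph{respects} a total order of the vertices if no vertex of $L(v)$
ranks below $v$.
It is \emph{hierarchical} if it respects some order.
The \emph{canonical labeling} of an order puts $w$ in the label of $v$ iff $w$ is
the highest vertex of $I(v,w)$.
We call a pair $\set{s,t}$ \emph{exposed} if the highest vertex of $I(s,t)$ is
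$s$ or $t$.
The following fact is known~\cite{ADGW-12,GRS-13,BGKSW-15}; we include the proof
for completeness.

\begin{lemma}\label{lm:canon}
The canonical labeling is the smallest hub labeling that respects the order.
Its size is $n$ plus the number of exposed pairs.
\end{lemma}
\begin{proof}
If $w$ is highest in $I(s,t)$, then it is highest in the subsets $I(s,w)$ and
$I(w,t)$, so it covers $s$ and $t$.
Conversely, let $w$ be highest in $I(v,w)$ and let $L$ respect the order.
Then $L(w)\cap I(v,w)=\set{w}$, which forces $w\in L(v)$.
The entries with $w\ne v$ correspond bijectively to the exposed pairs.
\end{proof}

Our upper bounds start from an arbitrary labeling $L$ and look for a good order.
For each pair, fix one vertex that covers it in $L$.
The pair is \emph{direct} if this vertex is one of its endpoints.
Let $E_w$ be the set of the remaining pairs for which the fixed vertex is $w$.
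Both endpoints of such a pair belong to $S_w\setminus\set{w}$.
A pair $\set{u,v}\in E_w$ is \emph{lost} in an order if $u$ or $v$ ranks above
$w$.

\begin{lemma}\label{lm:price}
Take any random order and any numbers $z_v\ge0$, and define
$$
c_w=nz_w+\sum_{\set{u,v}\in E_w}
\bigl(\Pr[\set{u,v}\text{ is lost}]-z_u-z_v\bigr).
$$
Then $\HHL(G)\le|L|+\sum_wc_w$.
\end{lemma}
\begin{proof}
Every exposed pair is direct or lost.
Distinct direct pairs give distinct entries $w\in L(v)$ with $w\ne v$, so there
are at most $|L|-n$ of them.
By Lemma~\ref{lm:canon}, $\HHL(G)$ is at most $|L|$ plus the expected number of
lost pairs.
The sets $E_w$ are disjoint and each vertex belongs to fewer than $n$ pairs.
Hence $\sum_w\sum_{\set{u,v}\in E_w}(z_u+z_v)\le n\sum_vz_v$, and the expected
number of lost pairs is at most $\sum_wc_w$.
\end{proof}

One can think of $z_v$ as a price that $v$ pays for each pair that ends in $v$.

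\section{An $O(\sqrt n)$ Bound on the Gap}
\label{sec:simp}

Call $w$ \emph{heavy} if $|S_w|>\sqrt n$ and \emph{light} otherwise.
Rank all heavy vertices above all light ones, and let $L'$ be the canonical
labeling.
There are at most $|L|/\sqrt n$ heavy vertices.
If a light vertex $u$ is in $L'(v)$, then all of $I(v,u)$ is light.
In particular, $u\in S_w$ for some light $w\in L(v)$, which leaves at most
$\sqrt n\,|L(v)|$ choices for $u$.
This proves the following bound, which controls both the total and the maximum
label size.

\begin{theorem}\label{tm:simp}
For every hub labeling $L$ there is a hierarchical labeling $L'$ with
$|L'(v)|\le\sqrt n\,\bigl(|L(v)|+|L|/n\bigr)$ for all $v$.
\end{theorem}

A similar guarantee on the total size is available without knowing $L$.
The algorithm g-HHL~\cite{ADGW-12,BGKSW-15} builds an order from the top and
returns its canonical labeling.
Say that a vertex \emph{hits} a pair $\set{s,t}$ if it lies in $I(s,t)$.
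Each step picks a vertex that hits the largest number of pairs not hit so far.

\begin{theorem}\label{tm:greedy}
The labeling computed by g-HHL has size at most $(\sqrt{2n}+2)\HL(G)$.
\end{theorem}
\begin{proof}
Let $L$ be an optimal labeling and $H=|L|$.
Suppose that $m>0$ pairs remain and that the next step hits $e$ of them.
In $L$, a vertex $w$ covers at most
$\min\set{e,|S_w|^2/2}\le\sqrt{e/2}\,|S_w|$ of the remaining pairs.
Summing over $w$ gives $e\ge2m^2/H^2$.
Unless the step hits all remaining pairs, it therefore increases $1/m$ by at
least $e/m^2\ge2/H^2$.
So at most $H^2/(2t)$ pairs remain after $t$ steps.

The first $t$ vertices appear as hubs in at most $tn$ entries.
Any other entry has the form $v\in L(v)$ or corresponds to a pair that remains
after $t$ steps.
The size is thus at most $tn+n+H^2/(2t)$.
Take $t=\lceil H/\sqrt{2n}\,\rceil$ and use $H\ge n$.
\end{proof}

\section{Tight Bounds for Undirected Graphs}
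\label{sec:main}

In this section we prove our main result.

\begin{theorem}\label{tm:main}
Every undirected graph satisfies $\HHL(G)\le(\sqrt n/3+1)\HL(G)$.
For every $n$ there is an unweighted $n$-vertex graph with
$\HHL(G)\ge(1/3-o(1))\sqrt n\cdot\HL(G)$.
\end{theorem}

We begin with the upper bound.
Let $L$ be an optimal labeling and put $\sigma_w=|S_w|/\sqrt n$.
By Lemma~\ref{lm:price}, it suffices to find a random order and prices with
\begin{equation}\label{eq:goal}
c_w\le\frac{n\sigma_w}{3}=\frac{\sqrt n}{3}\,|S_w|\qquad\text{for all }w .
\end{equation}
A uniformly random order with zero prices gives $c_w\le n\sigma_w^2/3$, which is
enough if $\sigma_w\le1$.
Vertices with larger $\sigma_w$ have to be moved up, and the prices will account
for the pairs that other hubs lose as a result.

Every vertex $w$ independently chooses a \emph{level} in $\set{0,1,2}$ according
to the probability vector
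$$
p_w=\bigl(p_w(0),p_w(1),p_w(2)\bigr)=
\begin{cases}
(1-\sigma_w,\ \sigma_w,\ 0) & \sigma_w\le1,\\
(0,\ 1/\sigma_w,\ 1-1/\sigma_w) & 1<\sigma_w\le3/2,\\
(0,\ 0,\ 1) & \sigma_w>3/2.
\end{cases}
$$
Higher levels rank above lower ones, and each level is ordered uniformly at
random.
The levels have prices $\pi_0=0$, $\pi_1=1/6$, and $\pi_2=1/2$.
We let $z_w=\sum_ip_w(i)\pi_i$ be the expected price of the level of $w$.

Consider $\set{u,v}\in E_w$ and condition on $u$, $v$, $w$ having levels $i$,
$j$, $l$.
If $\max\set{i,j}>l$, the pair is certainly lost.
Otherwise it is lost with probability $0$, $1/2$, or $2/3$, according to whether
none, one, or both of $i,j$ equal $l$.
Subtract $\pi_i+\pi_j$ from the probability of loss and write the result as
$K_l(i,j)/6$.
With rows and columns indexed by $0,1,2$, we get
$$
K_0=\begin{pmatrix}4&5&3\\5&4&2\\3&2&0\end{pmatrix},\qquad
K_1=\begin{pmatrix}0&2&3\\2&2&2\\3&2&0\end{pmatrix},\qquad
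K_2=\begin{pmatrix}0&-1&0\\-1&-2&-1\\0&-1&-2\end{pmatrix}.
$$
Let $M_w$ be the matrix $\sum_lp_w(l)K_l$ with its negative entries replaced by
zeros.
The three vertices are distinct, so their levels are independent, and
$$
\Pr[\set{u,v}\text{ is lost}]-z_u-z_v\le\tfrac16\,p_u^{\top}M_w\,p_v .
$$
Since $M_w$ is symmetric and nonnegative, the sum of $p_u^{\top}M_wp_v$ over
$E_w$ is at most half of its sum over all $(u,v)\in S_w\times S_w$.
Let $x$ be the average of the vectors $p_u$ over $u\in S_w$.
Then
$$
c_w\le\frac n6\Bigl(6z_w+\frac{\sigma_w^2}{2}\,x^{\top}M_w\,x\Bigr),
$$
and (\ref{eq:goal}) follows from the next lemma.

\begin{lemma}\label{lm:form}
For every vertex $w$ and every probability vector $x$,
$$
6z_w+\frac{\sigma_w^2}{2}\,x^{\top}M_w\,x\le2\sigma_w .
$$
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_w$, $x=(a,b,c)$, and $Q=\frac12x^{\top}M_wx$.
We must show that $6z_w+\sigma^2Q\le2\sigma$.

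First let $\sigma\le1$ and put $r=1-\sigma$.
Then $6z_w=\sigma$ and $M_w=K_1+r(K_0-K_1)$.
Using $a+b+c=1$, we have
\begin{align*}
\tfrac12x^{\top}K_1x&=1-(a^2-ac+c^2)\le1-\tfrac34a^2,\\
\tfrac12x^{\top}(K_0-K_1)x&=(a+b)(2a+b)\le1+a .
\end{align*}
Therefore $Q\le1+r+ra-\frac34a^2\le1+r+r^2/3$.
It follows that $\sigma Q\le(1-r)(1+r+r^2)\le1$, as required.

Next let $1<\sigma\le3/2$ and put $r=1-1/\sigma$, so that $0<r\le1/3$.
Then $6z_w=3-2/\sigma$ and
$$
M_w=\begin{pmatrix}0&2-3r&3-3r\\2-3r&2-4r&2-3r\\3-3r&2-3r&0\end{pmatrix}.
$$
Let $y=a+c=1-b$.
Since $ac\le y^2/4$,
\begin{align*}
Q&\le(1-2r)(1-y)^2+(2-3r)\,y(1-y)+\tfrac34(1-r)y^2\\
&=1-2r+ry-\tfrac14(1-r)y^2
\;\le\;1-2r+\frac{r^2}{1-r}\;=\;\sigma-3+\frac3\sigma .
\end{align*}
Consequently,
$$
6z_w+\sigma^2Q-2\sigma\le\sigma^3-3\sigma^2+\sigma+3-\frac2\sigma
=\frac{(\sigma-1)^2(\sigma+1)(\sigma-2)}{\sigma}\le0 .
$$

Finally, if $\sigma>3/2$, then $M_w=0$ and $6z_w=3\le2\sigma$.
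\end{proof}

This completes the upper bound.
For the lower bound we want a graph in which $\sigma_w$ is close to $1$ for all
$w$ and no order does noticeably better than a random one.
We use the \emph{polarity graph} $P_q$ of Erd\H{o}s, R\'enyi, and
S\'os~\cite{ERS-66} and Brown~\cite{bro-66}.

Let $q$ be a prime.
The vertices of $P_q$ are the $n=q^2+q+1$ one-dimensional subspaces of
$\mathbb{F}_q^3$.
Let $N(v)$ be the set of vertices orthogonal to $v$ under the standard bilinear
form; it may contain $v$ itself.
Distinct vertices $u,v$ are adjacent iff $u\in N(v)$.
By linear algebra, $|N(v)|=q+1$, and $|N(u)\cap N(v)|=1$ for $u\ne v$.
Thus every nonadjacent pair has a unique shortest path, and this path has two
edges.
The labels $\set{v}\cup N(v)$ form a hub labeling, so
$$
\HL(P_q)\le n(q+2)\le n^{3/2}+2n .
$$

\begin{lemma}\label{lm:polar}
$\HHL(P_q)\ge n^2/3-O(n^{11/6})$.
\end{lemma}
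\begin{proof}
Fix an order, let $r_w\in\set{1,\ldots,n}$ be the rank of $w$ counted from the
bottom, and let $d_w$ be the number of vertices of $N(w)$ below $w$.
A pair that is not exposed has a common neighbor above both endpoints.
So there are at most $\frac12\sum_wd_w^2$ such pairs.

We use the standard variance computation for projective planes.
For a set $T$ of $t$ vertices, $\sum_w|N(w)\cap T|=t(q+1)$ and
$\sum_w|N(w)\cap T|^2=t(q+1)+t(t-1)$.
Since $(q+1)^2=n+q$, this gives
\begin{equation}\label{eq:var}
\sum_w\Bigl(|N(w)\cap T|-\frac{t(q+1)}{n}\Bigr)^2=qt\Bigl(1-\frac tn\Bigr)\le qn .
\end{equation}
Split the order into $b=\lceil q^{1/3}\rceil$ blocks of at most
$\lceil n/b\rceil$ consecutive vertices.
Let $T_w$ be the union of the block of $w$ and all lower blocks.
Then $d_w\le|N(w)\cap T_w|$ and $|T_w|\le r_w+n/b$.
There are only $b$ different sets $T_w$.
Applying (\ref{eq:var}) to each of them and using the triangle inequality for the
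Euclidean norm, we obtain
$$
\Bigl(\sum_wd_w^2\Bigr)^{1/2}
\le\frac{q+1}{n}\Bigl(\sum_w(r_w+n/b)^2\Bigr)^{1/2}+\sqrt{bqn}
=\Bigl(\frac1{\sqrt3}+O(q^{-1/3})\Bigr)n .
$$
Hence at least $\binom n2-n^2/6-O(n^{11/6})$ pairs are exposed, and
Lemma~\ref{lm:canon} applies.
\end{proof}

For a general $n$, take the largest prime $q$ with $q^2+q+1\le n$.
By the prime number theorem, $q=(1-o(1))\sqrt n$.
Add the missing vertices as leaves attached to one vertex $v$ of $P_q$, and label
each leaf with itself and the label of $v$.
The resulting labeling has size at most $n(q+3)$.
Shortest paths between the old vertices do not change, so every order still
exposes $(1/3-o(1))n^2$ pairs.
This finishes the proof of Theorem~\ref{tm:main}.

Goldberg et al.~\cite{GRS-13} asked for a separation on a class of graphs that
has no small distance labels of any kind.
Weighted polarity graphs provide one.
Give each edge of $P_q$ length $3$ or $4$.
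Every shortest path stays the same, and so do $\HL$ and $\HHL$.
There are at least $nq/2$ edges, and the distances determine their lengths.
By counting, any distance labeling scheme for this class needs labels of at least
$q/2-1=\Omega(\sqrt n)$ bits.
Hub labels with $q+2$ hubs are therefore optimal up to a factor of $O(\log n)$,
while hierarchical labels need $\Omega(n)$ hubs on average.

\section{The Gap for Other Label Sizes}
\label{sec:sizes}

Polarity graphs have labels of size about $\sqrt n$.
Next we show that smaller labels allow a gap of the same order, but with a
smaller constant.
Let $F(n,h)$ be the maximum of $\HHL(G)$ over undirected $n$-vertex graphs with
$\HL(G)\le hn$.

\begin{theorem}\label{tm:sizes}
For $5\le h\le n$ we have $F(n,h)=\Theta(\min\{hn^{3/2},n^2\})$.
If $h\to\infty$ and $h=o(\sqrt n)$, then $F(n,h)=(1/4+o(1))\,hn^{3/2}$.
\end{theorem}

The upper bound in the first statement follows from Theorem~\ref{tm:main} and the
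trivial bound $n^2$.
The one in the second statement follows from the next lemma.

\begin{lemma}\label{lm:quarter}
$\HHL(G)\le(\sqrt n/4+1)\HL(G)+2\HL(G)^2/n$.
\end{lemma}
\begin{proof}
Let $L$ be optimal.
Put $w$ on level $0$ if $|S_w|\le\sqrt n/2$, on level $2$ if $|S_w|\ge2\sqrt n$,
and on level $1$ otherwise.
As before, rank by level and order each level uniformly at random.
Let $z_w=1/2$ on level $2$ and $z_w=0$ elsewhere.

At most $2|L|/\sqrt n$ vertices are above level $0$.
Hence the pairs with no endpoint on level $0$ contribute at most $2|L|^2/n$ to
$\sum_wc_w$.
We claim that without these pairs, $c_w\le\sqrt n\,|S_w|/4$.
If $w$ is on level $0$, each pair contributes at most $1$, for a total of at most
$|S_w|^2/2$.
If $w$ is on level $1$, a pair with both endpoints on level $0$ contributes $0$.
At most $|S_w|^2/4$ pairs have exactly one endpoint there, and each contributes
$1/2$, for a total of at most $|S_w|^2/8$.
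If $w$ is on level $2$, every pair contributes $0$, and only the term
$nz_w=n/2$ is left.
The claim holds in all three cases, and Lemma~\ref{lm:price} applies.
\end{proof}

For the lower bounds we extend the clique-based example of Babenko et
al.~\cite{BGKSW-15} to several cliques.
Since $F$ is monotone in $h$, we may assume that $h\le\sqrt n/2$.
Let $m=\lfloor\sqrt n\rfloor$ and $g=\lfloor(h-3)/2\rfloor$.
Take $g$ disjoint cliques of size $m$, two vertices $\alpha$ and $\beta$, and a
set $X$ of $n-gm-2$ further vertices.
Join $\alpha$ to all of $X$ and $\beta$ to all clique vertices.
Join each $x\in X$ to one vertex of each clique, in such a way that every clique
vertex has at least $\lfloor|X|/m\rfloor$ neighbors in $X$.
All edges have length $1$.

Every label contains its owner, $\alpha$, and $\beta$.
In addition, each $x\in X$ stores its $g$ clique neighbors, and each clique vertex
stores its own clique.
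Pairs inside $X$ are covered by $\alpha$, and pairs from different cliques by
$\beta$.
Pairs inside a clique, and pairs containing $\alpha$ or $\beta$, are covered by an
endpoint.
A vertex $x\in X$ and a clique vertex $u$ are covered by the neighbor of $x$ in
the clique of $u$.
The size is at most $3n+gn+gm^2\le hn$.

Now fix any order.
Suppose that $w$ ranks below $u$ in the same clique and that $x\in X$ is adjacent
to $w$.
Then $I(x,u)=\set{x,w,u}$, so $\set{x,u}$ is exposed.
This pair determines $w$, and therefore
$$
\HHL(G)\ge g\binom m2\Bigl\lfloor\frac{|X|}{m}\Bigr\rfloor .
$$
The right side is always $\Omega(hn^{3/2})$.
It is $(1/4-o(1))hn^{3/2}$ if $h\to\infty$ and $h=o(\sqrt n)$.
This proves Theorem~\ref{tm:sizes}.

\section{Tight Bounds for Directed Graphs}
\label{sec:dir}

In a directed graph each vertex has a forward label $L_f(v)$ and a backward label
$L_b(v)$, and both count toward $|L|$.
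Pairs are ordered, and $L_f(s)\cap L_b(t)$ must meet $I(s,t)$ whenever $t$ is
reachable from $s$.
A labeling is hierarchical if both kinds of labels respect one order.
The canonical labeling puts $w$ in $L_f(v)$ iff $w$ is highest in $I(v,w)$, and in
$L_b(v)$ iff $w$ is highest in $I(w,v)$.
Lemmas~\ref{lm:canon} and~\ref{lm:price} hold with the same proofs once $n$ is
replaced by $2n$: there are $2n$ entries in which a vertex stores itself, and each
vertex belongs to fewer than $2n$ pairs.

Let $A_w=\set{v:w\in L_f(v)}$ and $B_w=\set{v:w\in L_b(v)}$, and put
$\sigma_w=(|A_w|+|B_w|)/(2\sqrt n)$.
Then $w$ covers at most $|A_w||B_w|\le\sigma_w^2n$ pairs.

\begin{theorem}\label{tm:dir}
Every directed graph satisfies $\HHL(G)\le(\sqrt{n/8}+1)\HL(G)$.
For every $n$ there is an unweighted directed $n$-vertex graph with
$\HHL(G)\ge(1-o(1))\sqrt{n/8}\cdot\HL(G)$.
\end{theorem}
\begin{proof}
Let $L$ be optimal.
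Call $w$ \emph{small} if $\sigma_w\le1/\sqrt2$, \emph{large} if
$\sigma_w\ge\sqrt2$, and \emph{medium} otherwise.
Small, medium, and large vertices draw independent uniform priorities from
$[-1,0]$, $[0,3]$, and $[2,3]$, and have prices $z_w=0$, $1/6$, and $1/2$,
respectively.
We rank the vertices by priority.
For $(u,v)\in E_w$ let $\delta=\Pr[(u,v)\text{ is lost}]-z_u-z_v$.
We show that $c_w\le n\sigma_w/\sqrt2$ in each case.

If $w$ is small, then $\delta\le1$, so $c_w\le n\sigma_w^2\le n\sigma_w/\sqrt2$.

If $w$ is large, any other vertex $u$ ranks above $w$ with probability exactly
$z_u$.
By the union bound $\delta\le0$, so $c_w\le2nz_w=n\le n\sigma_w/\sqrt2$.

If $w$ is medium, a small, medium, or large vertex ranks above it with
probability $0$, $1/2$, or $5/6$.
Hence $\delta\le1/3$ if one endpoint is small.
If both are medium, then $\delta=2/3-1/3$.
In the remaining cases $z_u+z_v\ge2/3$, and again $\delta\le1/3$.
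Thus $c_w\le n(1+\sigma_w^2)/3$, which is at most $n\sigma_w/\sqrt2$ because
$(\sigma_w-\sqrt2)(\sigma_w-1/\sqrt2)\le0$.

Since $n\sigma_w/\sqrt2=\sqrt{n/8}\,(|A_w|+|B_w|)$, Lemma~\ref{lm:price} gives the
upper bound.

For the lower bound, let $m=\lfloor\sqrt{n/2}\rfloor$ and
$g=\lfloor n^{1/4}\rfloor$.
Take $g$ groups, each consisting of $m$ \emph{entrances} and $m$ \emph{exits},
two vertices $\alpha$ and $\beta$, and a set $X$ of the remaining $(1-o(1))n$
vertices.
For distinct $u,v$ in one group, add the arc $(u,v)$ if $u$ is an entrance or $v$
is an exit.
Join $\alpha$ to all of $X$, and $\beta$ to all group vertices, in both
directions.
In each group, give every $x\in X$ an arc to one entrance and an arc from one
exit, so that every group vertex is used at least $\lfloor|X|/m\rfloor$ times.

Every label contains its owner, $\alpha$, and $\beta$.
For $x\in X$, add its $g$ entrances to $L_f(x)$ and its $g$ exits to $L_b(x)$.
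For a group vertex $u$, add the entrances of its group to $L_b(u)$ and the exits
to $L_f(u)$.
The unique shortest path from $x$ to $u$ passes through the entrance of $x$ in the
group of $u$, and this entrance covers $(x,u)$.
In the same way an exit covers $(u,x)$.
An arc inside a group is covered by one of its endpoints, and every other pair by
$\alpha$ or $\beta$.
So $\HL(G)\le6n+2gn+4gm^2\le(4g+6)n$.

Fix an order, and let $w$ rank below $u$ in the same group.
If $w$ is an entrance, then $(x,u)$ is exposed for every $x\in X$ with an arc to
$w$.
If $w$ is an exit, then $(u,x)$ is exposed for every $x\in X$ with an arc from
$w$.
Each of these pairs determines $w$, so
$\HHL(G)\ge g\binom{2m}{2}\lfloor|X|/m\rfloor=(2-o(1))gmn$.
The gap is at least $(1-o(1))m/2$.
\end{proof}

Theorem~\ref{tm:greedy} also holds for directed graphs.
In its proof we now get $e\ge4m^2/H^2$ and a size of at most
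$2tn+2n+H^2/(4t)$; we take $t=\lceil H/\sqrt{8n}\,\rceil$ and use $H\ge2n$.
Babenko et al.~\cite{BGKSW-15} give directed graphs on which g-HHL is
$\Omega(\sqrt n)$ times worse than the optimal \hhl.
Its approximation ratio is therefore $\Theta(\sqrt n)$.

\section{Better HL Bounds for Hypercubes}
\label{sec:cube}

Let $Q_d$ be the unweighted $d$-dimensional hypercube on $\set{0,1}^d$.
Here $I(s,t)$ consists of the vertices that agree with $s$ and $t$ wherever those
two agree.

\begin{theorem}\label{tm:cube}
$\HL(Q_d)=\Omega(d^{1/2}\,2.5^d)$ and $\HL(Q_d)=O(d^{3/2}\,2.5^d)$.
\end{theorem}

The lower bound uses the dual weights of~\cite{GRS-13}, who consider one distance
at a time.
The new point is that weights for many distances can be used together at the cost
of a constant factor.
We will need $\binom{2i}{i}=\Theta(4^i/\sqrt i)$ for $i\ge1$, and the identity
\begin{equation}\label{eq:bin}
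\binom di4^{-i}=(5/4)^d\Pr[Z=i],
\end{equation}
where $Z$ is binomial with parameters $d$ and $1/5$.

\begin{proof}
Let $L$ be a hub labeling.
For $1\le i\le d/4$, give each pair at distance $2i$ the weight
$1/\binom{d-i}{i}$.
Let $w$ cover such a pair $\set{s,t}$, with $\dist(w,t)=i+j$ and
$\dist(w,s)=i-j$ for some $0\le j\le i$.
Charge the weight to the entry $w\in L(t)$.

Fix this entry and fix $j$, which together determine $i$.
The vertex $s$ is obtained from $w$ by flipping $i-j$ of the $d-i-j$ coordinates
in which $w$ and $t$ agree.
So the charge for this $j$ is at most
$$
\binom{d-i-j}{i-j}\Big/\binom{d-i}{i}=\prod_{l=0}^{j-1}\frac{i-l}{d-i-l}\le3^{-j},
$$
and the entry receives at most $3/2$ in total.
There are $2^{d-1}\binom d{2i}$ pairs at distance $2i$, and
$\binom d{2i}\binom{2i}{i}=\binom di\binom{d-i}{i}$.
Hence
$$
|L|\ge\frac{2^d}{3}\sum_{1\le i\le d/4}\binom di\Big/\binom{2i}{i}
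=\Omega\bigl(\sqrt d\;2.5^d\bigr),
$$
by (\ref{eq:bin}) and because $\Pr[d/6\le Z\le d/4]\to1$.

For the upper bound, start with $L(v)=\set{v}$.
For each $1\le i\le\lceil d/2\rceil$, select every vertex independently with
probability $\min\{1,2d/\binom{2i}{i}\}$, and add each selected vertex to the
labels of all vertices at distance $i-1$ or $i$ from it.
If $\dist(s,t)$ is $2i-1$ or $2i$, then $I(s,t)$ contains $\binom{2i}{i}$ vertices
whose distances to $s$ and to $t$ both lie in $\set{i-1,i}$.
The pair thus stays uncovered with probability at most $e^{-2d}$, and in that case
we add $s$ to $L(t)$.
The expected size is at most
$$
2^d+4^de^{-2d}+2^d\cdot2d\sum_{i=1}^{\lceil d/2\rceil}
\binom{d+1}{i}\Big/\binom{2i}{i}=O\bigl(d^{3/2}\,2.5^d\bigr),
$$
by (\ref{eq:bin}) with $d+1$ in place of $d$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conc}

We have found the worst-case gap between \hhl\ and \hl\ up to a factor of
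$1+o(1)$, for both undirected and directed graphs.
Two finer constants remain open.
One is the constant for the maximum label size, where Theorem~\ref{tm:simp} and
polarity graphs give a worst-case ratio of $\Theta(\sqrt n)$.
The other is the constant in Theorem~\ref{tm:sizes} when $h$ is bounded or is a
fixed fraction of $\sqrt n$.

For hypercubes our bounds still differ by a factor of $d$, and we do not know the
exact order of $\HL(Q_d)$.
The factor comes from sampling densely enough to cover all of the exponentially
many pairs.

Theorem~\ref{tm:main} shows that an algorithm for \hhl\ whose analysis compares
its output only with the optimal \hl\ cannot have a ratio below
$(1/3-o(1))\sqrt n$.
A polylogarithmic approximation for \hhl, asked for in~\cite{GRS-13,BGKSW-15},
would have to use lower bounds that depend on the hierarchy.

\end{document}
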